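\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sq}{\rightsquigarrow}
\newcommand{\qi}{\xrightarrow{\sim}}
\newcommand{\lqi}{\xleftarrow{\sim}}

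\title{Rectification of homotopy vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the rectification problem for homotopy vertex algebras, i.e.\ for translation equivariant homotopy chiral algebras on the affine line. There is no free vertex algebra, so the usual bar-cobar argument does not apply. We first show that $\infty$-quasi-isomorphisms can nevertheless be replaced by zig-zags of strict quasi-isomorphisms. We then prove that differential graded vertex algebras have the same homotopy theory as the homotopy vertex algebras whose poles grow at most quadratically with the number of arguments. This class contains all those with conformal weights bounded below. The main computation takes place on the moduli spaces of stable rational curves. Without a bound on the poles, rectification fails, and a differential graded vertex algebra can be $\infty$-quasi-isomorphic to its cohomology without being formal.
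\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\paragraph{\bf Differential graded vertex algebras}
Vertex algebras often come with a differential, as in BRST reduction or in the chiral de Rham complex. They are the translation equivariant chiral algebras on the affine line, that is the Lie algebras for the chiral operations of Beilinson--Drinfeld \cite{BD04, BDHK19}. They are not algebras over an operad in vector spaces. Indeed, the locality axiom asks that some bound on the poles exist without fixing one, and so there is no free vertex algebra on a generator. Beilinson and Drinfeld raised the problem of developing the homotopy theory of differential graded (dg) chiral algebras, for which the standard tools are missing; see the introduction of \cite{FG12}.

\medskip
\paragraph{\bf The rectification problem}
The existing approaches weaken the structure. Francis--Gaitsgory \cite{FG12} use Lie algebras in a symmetric monoidal $\infty$-category. On the cochain level, one replaces Lie algebras by $\mathrm{L}_\infty$-algebras for the chiral operations \cite{MS24}, which gives \emph{homotopy vertex algebras} and their $\infty$-morphisms. This is the notion that matches the deformation complexes of \cite{Tam02, BDHK19}. Two questions decide whether it describes the original strict objects.
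\begin{enumerate}
\item[(A)] Is every homotopy vertex algebra quasi-isomorphic to a dg vertex algebra?
\item[(B)] Are two $\infty$-quasi-isomorphic dg vertex algebras related by quasi-isomorphisms of dg vertex algebras?
\end{enumerate}
For algebras over a Koszul operad, both answers are positive \cite[Section~11.4]{LV12}. For vertex algebras, we know of no earlier answer. We show that both are negative in general and positive when the conformal weights are bounded below.

\medskip
\paragraph{\bf From $\infty$-morphisms to zig-zags}
Gebras over a properad also lack a free functor. Hoffbeck--Leray--Vallette \cite{HLV25} showed that their $\infty$-quasi-isomorphisms can still be turned into zig-zags. Their idea is to encode two structures and an $\infty$-morphism by one cofibrant 2-colored object and to solve lifting problems on path objects. We begin by carrying it over to chiral operations.

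\begin{theointro}[\bf\ref{thm:zigzag}]
Let $V$ and $W$ be homotopy vertex algebras, with $V$ free as a module over the translation operator. There is an $\infty$-quasi-isomorphism $V\sq W$ if and only if there are strict quasi-isomorphisms $V\lqi Z\qi W$ of homotopy vertex algebras.
\end{theointro}

\paragraph{\bf Locality}
In a vertex algebra, the total order of the pole of an iterated product of $a_1,\dots,a_n$ is at most $\sum_{i<j}N(a_i,a_j)$, where $N$ is the order of locality. This is a quantitative form of Dong's lemma. We call a homotopy vertex algebra \emph{local} when its iterated operations satisfy such an estimate for some function $N$ (Definition~\ref{def:local}). This is automatic when the conformal weights are bounded below. Our main result says that nothing else is needed.

\begin{theointro}[\bf\ref{thm:main}]
The inclusion of dg vertex algebras into local homotopy vertex algebras induces an equivalence between their $\infty$-categorical localisations at quasi-isomorphisms. In particular, every homotopy vertex algebra with conformal weights bounded below is quasi-isomorphic to a dg vertex algebra.
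\end{theointro}

The equivalence also holds for algebras with non-negative weights, and for algebras with a strict vacuum.

\medskip
\paragraph{\bf Formality}
Together, these two theorems answer Question~(B) for weights bounded below. In that case, the formality of a dg vertex algebra can therefore be tested with $\infty$-morphisms.

\begin{theointro}[\bf\ref{thm:formal}]
Two dg vertex algebras with conformal weights bounded below which are related by weight-preserving $\infty$-quasi-isomorphisms are related by quasi-isomorphisms of dg vertex algebras.
\end{theointro}

The hypotheses cannot be dropped. In the first example below, the growth of the poles exceeds the quadratic one by an arbitrarily slowly growing factor.

\begin{theointro}[\bf\ref{thm:counterA} and \ref{thm:counterB}]
There is a homotopy vertex algebra which is not quasi-isomorphic to any dg vertex algebra. There is a dg vertex algebra which is $\infty$-quasi-isomorphic to its cohomology but not formal.
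\end{theointro}

\paragraph{\bf On the method}
For operads, one first rectifies and then deduces the zig-zags. Following \cite{HLV25}, we build the zig-zags first, on a path object. This object is small enough to inherit a lower bound on the weights, so it can be rectified afterwards. To rectify, we use free homotopy vertex algebras with prescribed bounds on the poles. Their multilinear parts are complexes of trees, which we identify with Cousin complexes on the moduli spaces $\Mb_{0,n+1}$. Their homology is dual to the cohomology of products of cotangent line bundles, and a vanishing theorem of Pandharipande \cite{Pan97} finishes the computation.

\medskip
\paragraph{\bf Earlier work}
The lifting method of \cite{HLV25} builds on Fresse \cite{Fre10} and Dolgushev--Willwacher \cite{DW14}; see also \cite{Rog20} for $\mathrm{L}_\infty$-algebras of finite type and \cite{PRY26} for the analogous problem for coalgebras. Strict free vertex algebras with a prescribed locality function, and the quadratic estimate, are due to Roitman \cite{Roi02}; their Koszul duality is studied in \cite{DM21}. Hortsch--Kriz--Pultr \cite{HKP10} describe vertex algebras with a fixed lower bound on the weights by an operad. The relation between the Lie operad and resolutions of diagonals goes back to Beilinson--Ginzburg \cite{BG92}. The powers of the Vandermonde polynomial in our counterexamples are familiar from \cite{FS94}. We do not treat chiral algebras on other curves, and we do not compare homotopy vertex algebras with the $\infty$-category of \cite{FG12}.

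\medskip
\paragraph{\bf Layout}
Section~\ref{sec:one} recalls chiral operations and characterises $\infty$-quasi-isomorphisms. Section~\ref{sec:two} introduces locality and computes the homology of the bounded free algebras. Section~\ref{sec:three} contains the rectification theorems and the counterexamples.

\medskip
\paragraph{\bf Conventions}
The ground field $\kk$ has characteristic $0$, and differentials have degree $+1$. A \emph{module} is a $\ZZ$-graded complex of $\kk[\partial]$-modules. It is \emph{$\partial$-free} when it is free over $\kk[\partial]$ in each degree. Elements are homogeneous for the cohomological degree, and Koszul signs and suspensions are left implicit. We write $[n]=\{1,\dots,n\}$ and $\Omega_1=\kk[t,dt]$. As in \cite{BDHK19, FG12}, a vacuum is not part of the structure unless we say so.

\section{Homotopical properties of chiral $\infty$-morphisms}\label{sec:one}

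We first recall the chiral operations in a form suited to computations with trees. We then show, without any free algebra, how to pass between $\infty$-morphisms and strict morphisms.

\subsection{Chiral calculus}
For a non-empty finite set $I$, let $\cO_I$ be the algebra of rational functions generated by the $(z_i-z_j)^{\pm1}$, for $i\neq j$ in $I$. It is graded by the degree of homogeneity, denoted by $\deg$.

\begin{definition}[Chiral operation]
Let $(V_i)_{i\in I}$ and $W$ be modules. A \emph{chiral operation based at} $b\in I$ is a linear map $\mu\colon\bigotimes_iV_i\otimes\cO_I\to W$ such that
\begin{equation}\label{eq:sesq}
\mu(\partial_iv\otimes f)=-\mu(v\otimes\partial_{z_i}f)+\delta_{ib}\,\partial\mu(v\otimes f)
\end{equation}
and such that, for each $v$ and $f$,
\begin{equation}\label{eq:cont}
\mu(v\otimes gf)=0\quad\text{for all homogeneous polynomials $g\in\cO_I$ of large enough degree.}
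\end{equation}
Here $\partial_i$ acts on the factor $V_i$. The same operation based at $c\in I$ is the map
\begin{equation}\label{eq:base}
v\otimes f\longmapsto\sum_{r\geqslant0}\frac{(-\partial)^r}{r!}\,\mu\big(v\otimes(z_c-z_b)^rf\big)\ .
\end{equation}
\end{definition}

Chiral operations form a complex $\rP_I((V_i);W)$, with differential $D$. We write $\rP_n(V;W)$ when $I=[n]$ and all the $V_i$ are equal to $V$.

Let $s\in S\subset I$ and $I'=(I\setminus S)\cup\{s\}$. Let $\nu$ be an operation indexed by $S$ and based at $s$, and let $\mu$ be an operation indexed by $I'$ and based at $b$. Expand $f\in\cO_I$ in the region where the $z_i-z_s$, for $i\in S$, are small. This gives a series $\sum f'f''$ with $f'\in\cO_{I'}$ and $f''\in\cO_S$. The composite is the operation based at $b$ given by
\begin{equation}\label{eq:comp}
(\mu\circ_S\nu)(v\otimes f)=\sum\mu\big(v_{I\setminus S}\otimes\nu(v_S\otimes f'')\otimes f'\big)\ ,
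\end{equation}
a finite sum by \eqref{eq:cont}. With these compositions, modules are the colors of a dg operad \cite[Section~3.1]{BD04}, \cite[Section~6]{BDHK19}. Up to the sign of the $z_i$, the operations of \cite{BDHK19} are the generating series $\mu\big(v\otimes e^{\sum\lambda_i(z_i-z_b)}f\big)$.

\begin{lemma}\label{lem:exact}
Suppose that the $V_i$ are $\partial$-free, say $V_i=\kk[\partial]\otimes U_i$ as graded modules. Restriction identifies the operations based at $b$ with the linear maps $\bigotimes_iU_i\otimes\cO_I\to W$ satisfying \eqref{eq:cont}. The functor $\rP_I((V_i);-)$ preserves surjections and quasi-isomorphisms.
\end{lemma}

\begin{proof}
The operators on the right-hand side of \eqref{eq:sesq} commute with one another, so this formula defines a unique extension. The extension satisfies \eqref{eq:cont} by the Leibniz rule.

Thus the graded vector space $\rP_I((V_i);W)$ is a functor of the graded vector space $W$, and so it preserves surjections. Let $W$ be acyclic. If the $V_i$ have zero differential, a $\kk$-linear contraction of $W$ contracts $\rP_I((V_i);W)$. In general, the cocycles of $V_i$ and the quotient by them are $\partial$-free with zero differential, since $\kk[\partial]$ is a principal ideal domain. This extension splits as an extension of graded modules. So $\rP_I((V_i);W)$ has a finite filtration with acyclic quotients. It remains to apply this to mapping cones.
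\end{proof}

\subsection{Homotopy vertex algebras}

\begin{definition}[Homotopy vertex algebra and $\infty$-morphism]
A \emph{homotopy vertex algebra} is a module $V$ with symmetric operations $\ell_n\in\rP_n(V[1];V[1])$ of degree $1$, where $\ell_1$ is the differential, such that
\begin{equation}\label{eq:linf}
\sum_{\varnothing\neq S\subset[n]}\ell_{n-|S|+1}\circ_S\ell_{|S|}=0\ .
\end{equation}
An \emph{$\infty$-morphism} $f\colon V\sq W$ is a family of symmetric operations $f_n\in\rP_n(V[1];W[1])$ of degree $0$ such that
\begin{equation}\label{eq:mor}
\sum_{\varnothing\neq S\subset[n]}f_{n-|S|+1}\circ_S\ell_{|S|}=\sum_{\{S_1,\dots,S_k\}}\ell_k\circ\big(f_{|S_1|},\dots,f_{|S_k|}\big)\ ,
\end{equation}
where the second sum runs over the partitions of $[n]$. It is \emph{strict} when $f_n=0$ for $n\geqslant2$. It is an \emph{$\infty$-quasi-isomorphism} when $f_1$ is a quasi-isomorphism.
\end{definition}

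Morphisms and quasi-isomorphisms without the prefix $\infty$ are strict. Two algebras are \emph{quasi-isomorphic} when a zig-zag of quasi-isomorphisms relates them.

A \emph{dg vertex algebra} is a homotopy vertex algebra with $\ell_n=0$ for $n\geqslant3$. In general we set $a_{(m)}b=\ell_2(a\otimes b\otimes(z_1-z_2)^m)$, based at $2$. For a dg vertex algebra, Equation~\eqref{eq:linf} in arity $3$ is the Borcherds identity, and one recovers the usual definition without vacuum \cite[Section~6]{BDHK19}.

A homotopy vertex algebra is \emph{weighted} when it is a direct sum of subcomplexes indexed by a \emph{conformal weight} $\wt\in\ZZ$, such that $\partial$ raises the weight by $1$ and
\[\wt\ell_n(v\otimes f)=\wt v-(\deg f+n-1)\ .\]
The components of a weighted $\infty$-morphism obey the same rule. All the statements of this section hold in the weighted setting, or with any finer grading, by restricting the proofs to homogeneous operations.

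A \emph{vacuum} is a cocycle $\vac$ of degree $0$, and of weight $0$ in the weighted case, such that $\partial\vac=0$, such that $\vac_{(m)}a=\delta_{m,-1}a$, and such that $\ell_n$ vanishes for $n\geqslant3$ when an argument is $\vac$.

\begin{lemma}\label{lem:vacuum}
For any homotopy vertex algebra $V$, these rules make $\kk\vac\oplus V$ a homotopy vertex algebra with vacuum.
\end{lemma}

\begin{proof}
For any module $M$, the formula $\varepsilon(\vac\otimes a\otimes(z_1-z_2)^m)=\delta_{m,-1}a$ defines an operation based at $2$. It is skew-symmetric for $M=\kk\vac$. Let $\mu$ be an operation indexed by $[n]$ and based at $n$, and place $\vac$ at a further point $z_0$. On $v\otimes f$, the composite $\varepsilon(\vac,\mu(\cdots))$ gives $\mu(v\otimes g)$, where $g$ is the coefficient of $(z_0-z_n)^{-1}$ in the expansion of $f$ at $z_0=\infty$. The composite $\mu(\dots,\varepsilon(\vac,v_i),\dots)$ gives $\mu(v\otimes\operatorname{Res}_{z_0=z_i}f)$. By the residue theorem, $\varepsilon(\vac,-)$ is a derivation of $\mu$.

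For $\mu=\ell_n$, this is Equation~\eqref{eq:linf} with one argument equal to $\vac$. With several such arguments, all the terms vanish except in arity $3$, where the equation is the case $\mu=\varepsilon$.
\end{proof}

\subsection{Characterisation of $\infty$-quasi-isomorphisms}
As in \cite[Section~1.2]{HLV25}, a triple $(\alpha,f,\beta)$ formed by two structures and an $\infty$-morphism is a morphism from a quasi-free 2-colored dg operad $(\mathrm{L}_\infty)_{\bullet\sq\bullet}$ to the operad of chiral operations. Its differential is given by \eqref{eq:linf} and \eqref{eq:mor}. We build such morphisms by induction on the arity. Since this differential squares to zero, the terms of an equation which are already known form a cocycle. We then use the following fact, for complexes of symmetric operations.
\begin{enumerate}
\item[$(*)$] Let $E\to E'$ be a surjection of complexes with acyclic kernel. If the image of a cocycle $o\in E$ is $Dx'$, then $x'$ has a lift $x$ with $Dx=o$.
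\end{enumerate}

\begin{proposition}\label{prop:roof}
Let $f\colon(V,\alpha)\sq(W,\beta)$ be an $\infty$-morphism, and consider the mapping path module
\[Z=V\oplus W\oplus W[-1]\ ,\qquad d(v,w,w')=(dv,\ dw,\ f_1v-w-dw')\ .\]
It has a homotopy vertex algebra structure $\zeta$ for which the projections $p\colon Z\to V$ and $p'\colon Z\to W$ are strict morphisms. Moreover, $p$ is a quasi-isomorphism, and there is an $\infty$-morphism $s\colon V\sq Z$ with $ps=\id$ and $p's=f$.
\end{proposition}

\begin{proof}
Set $s_1(v)=(v,f_1v,0)$. The module $Z$ is the direct sum of $s_1(V)$ and of the contractible module $\ker p$. So $p$ and $s_1$ are $\kk[\partial]$-linear homotopy equivalences. For a module $Y$, let $\mathfrak{k}_n(Y)$ be the mapping fibre of the map
\[\rP_n(Z[1];Y[1])^{\Sy_n}\longrightarrow\rP_n(V[1];Y[1])^{\Sy_n}\]
given by precomposition with $s_1^{\otimes n}$. It is acyclic. The map $(p,p')\colon Z\to V\oplus W$ is a split surjection of graded modules. Hence $\mathfrak{k}_n(Z)\to\mathfrak{k}_n(V\oplus W)$ is surjective, with acyclic kernel.

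Let $n\geqslant2$ and suppose that $\zeta_m$ and $s_m$ have been constructed for $m<n$, with the required properties. Equations \eqref{eq:linf} and \eqref{eq:mor} for the triple $(\alpha,s,\zeta)$ in arity $n$ take the form $D(\zeta_n,s_n)=o_n$. Here $o_n\in\mathfrak{k}_n(Z)$ is a cocycle which depends only on $\alpha$ and on the lower components. By the induction hypothesis and by the equations satisfied by $\alpha$, $\beta$ and $f$, the image of $o_n$ in $\mathfrak{k}_n(V\oplus W)$ is the coboundary of
\[\Big(\big(\alpha_np^{\otimes n},\ \beta_np'^{\otimes n}\big),\ (0,f_n)\Big)\ .\]
The lift $(\zeta_n,s_n)$ provided by $(*)$ has all the required properties.
\end{proof}

\begin{lemma}\label{lem:lift}\leavevmode
\begin{enumerate}
\item Every homotopy vertex algebra $V$ receives a surjective quasi-isomorphism from a $\partial$-free one $V'$. In the weighted case, a lower bound on the weights of $V$ can be kept for $V'$.
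\item If $V$ is $\partial$-free, every $\infty$-morphism $f\colon V\sq W$ lifts along every surjective quasi-isomorphism $W'\to W$. If $V=V^1\times V^2$ is a product, any given lift on $V^1$ extends to a lift on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a surjective quasi-isomorphism of modules $p\colon V'\to V$ with $V'$ $\partial$-free. In the weighted case, no generator below the lowest weight of $V$ is needed. By Lemma~\ref{lem:exact}, the fact $(*)$ applies to $\rP_n(V';V')\to\rP_n(V';V)$. By induction, it lifts $\ell_np^{\otimes n}$ to an operation $\ell'_n$ satisfying \eqref{eq:linf}.

(2) Apply $(*)$ inductively to $\rP_n(V;W')\to\rP_n(V;W)$ in order to lift $f_n$ to a solution of \eqref{eq:mor}. In the case of a product, the operations with all their arguments in $V^1$ form a direct summand of these complexes, on which we keep the given solution.
\end{proof}

\begin{theorem}\label{thm:zigzag}
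Let $V$ and $W$ be homotopy vertex algebras with $V$ $\partial$-free. The following assertions are equivalent.
\begin{enumerate}
\item There is an $\infty$-quasi-isomorphism $V\sq W$.
\item There are quasi-isomorphisms $V\lqi Z\qi W$ of homotopy vertex algebras.
\item There is a zig-zag of $\infty$-quasi-isomorphisms between $V$ and $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:roof} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. Assume (3). By Proposition~\ref{prop:roof}, we may suppose that all the arrows are strict and surjective. Start from $\id_V$, compose with the forward arrows, and lift along the backward arrows by Lemma~\ref{lem:lift}.
\end{proof}

\begin{remark}
This is the chiral counterpart of the first main theorem of \cite{HLV25}. Two arrows suffice here because chiral operations have a single output.
\end{remark}

\section{Free algebras with bounded poles}\label{sec:two}

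Free homotopy vertex algebras exist once a bound on the poles is fixed. The aim of this section is to prove that, for quadratic bounds, they are resolutions of their strict quotients.

\subsection{Locality}
A \emph{monomial} in $a_1,\dots,a_n$ is an expression in which each $a_i$ is used once, built from $\partial$ and from operations $\ell_m(-\otimes f)$, with $m\geqslant2$, with $f$ homogeneous, and with any base point. Its \emph{order} is the sum of the numbers $\deg f+m-1$ over these operations, minus the number of occurrences of $\partial$. For instance, $a_{(m)}b$ has order $m+1$. In a weighted algebra, a monomial of order $e$ has weight $\sum_i\wt a_i-e$.

\begin{definition}[Local homotopy vertex algebra]\label{def:local}
A homotopy vertex algebra $V$ is \emph{local} when there is a symmetric $\NN$-valued function $N_V$ on pairs of elements with the following property. For all $n\geqslant2$ and all $a_1,\dots,a_n\in V$, not necessarily distinct, every monomial in $a_1,\dots,a_n$ of order greater than $\sum_{i<j}N_V(a_i,a_j)$ vanishes.
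\end{definition}

It is enough to find $N_V$ on a set which spans $V$ over $\kk$: one writes each element as a finite linear combination and takes maxima.

\begin{proposition}\label{prop:local}\leavevmode
\begin{enumerate}
\item Every dg vertex algebra is local.
\item A weighted homotopy vertex algebra is local if the weights of the non-zero values of the $\ell_n$, $n\geqslant2$, have a common lower bound. This holds in particular if all its weights are bounded below.
\item Local algebras are stable under subalgebras, finite products, and $V\mapsto V\otimes\Omega_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is known \cite{Roi02}, and we recall the argument. Adjoin a vacuum, and choose a symmetric function $N$ with $(z-w)^{N(a,b)}[Y(a,z),Y(b,w)]=0$, where $Y(a,z)=\sum_m a_{(m)}z^{-m-1}$. The series
\[G=\prod_{i<j}(z_i-z_j)^{N(a_i,a_j)}\ Y(a_1,z_1)\cdots Y(a_n,z_n)\vac\]
is a power series, because each field can be moved next to $\vac$. The series $Y(a_1,z_1)\cdots Y(a_n,z_n)\vac$ is the expansion of $G/\prod(z_i-z_j)^{N(a_i,a_j)}$ for $|z_1|\gg\dots\gg|z_n|$. So its coefficients of total degree $-e$ vanish for $e>\sum_{i<j}N(a_i,a_j)$. By the Borcherds identity, any monomial of order $e$ is a linear combination of such coefficients, for the various orderings of the $a_i$.

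(2) If $-c\leqslant0$ is a lower bound, take $N_V(a,b)=|\wt a|+|\wt b|+c$.

(3) One restricts $N_V$ to a subalgebra, takes the maximum over the factors of a product, and uses $N_V(a,b)$ for the pair $(a\otimes\omega,b\otimes\omega')$.
\end{proof}

\subsection{Bounded free algebras}

\begin{definition}[Bounded alphabet]
A \emph{bounded alphabet} is a set $B$ of letters, each with a cohomological degree, together with a function $w\colon B\to\NN$ and a symmetric function $N\colon B\times B\to\NN$. A \emph{content} is a finite multiset $\gamma=\{a_1,\dots,a_n\}$ of letters. We set
\[q(\gamma)=\sum_iw(a_i)+\sum_{i<j}N(a_i,a_j)\ .\]
\end{definition}

We extend $N$ biadditively to contents, so that
\begin{equation}\label{eq:quad}
q(\gamma+\gamma')=q(\gamma)+q(\gamma')+N(\gamma,\gamma')\ .
\end{equation}
A \emph{bounded module} is a module with a further grading by \emph{types} $(\gamma,e)$, where $\gamma$ is a content and $e\in\ZZ$, such that $\partial$ lowers $e$ by $1$ and such that the components with $e>q(\gamma)$ vanish. An $m$-ary operation is \emph{homogeneous} when it adds the types of its arguments and further raises $e$ by $\deg f+m-1$. By \eqref{eq:base} and \eqref{eq:comp}, this property does not depend on the base point and is stable under composition.

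For homogeneous operations with values in a bounded module, Condition~\eqref{eq:cont} is automatic. So they are represented by a bounded module $\mathrm{T}_m(M_1,\dots,M_m)$. It is the quotient of $\kk[\partial]\otimes\bigotimes_iM_i\otimes\cO_{[m]}$ by the relations \eqref{eq:sesq} and by the submodule generated by the components with $e>q(\gamma)$. By Lemma~\ref{lem:exact}, the choice of a base point gives
\begin{equation}\label{eq:T}
\mathrm{T}_m\big(\kk[\partial]\otimes U_1,\dots,\kk[\partial]\otimes U_m\big)\cong\kk[\partial]\otimes\big(U_1\otimes\dots\otimes U_m\otimes\cO_{[m]}\big)_{e\leqslant q(\gamma)}\ .
\end{equation}

\begin{definition}[Bounded free algebra]
Give each letter $a$ the type $(\{a\},0)$. The bounded graded module $\F_\infty=\F_\infty(B)$ is defined, by induction on the size of the content, by
\[\F_\infty=\kk[\partial]B\ \oplus\ \bigoplus_{m\geqslant2}\mathrm{T}_m(\F_\infty,\dots,\F_\infty)_{\Sy_m}\ .\]
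The $m$-th summand is shifted so that its universal operation $\ell_m$ has the required degree and symmetry. The differential $d_0$ vanishes on $\kk[\partial]B$ and is defined on the $m$-th summand by Equation~\eqref{eq:linf}.
\end{definition}

This definition of $d_0$ makes sense because the other terms of \eqref{eq:linf} form a symmetric homogeneous operation. The differential of the operad $\mathrm{L}_\infty$ squares to zero, so $d_0^2$ is a derivation of all the $\ell_m$. It vanishes on $B$, and hence it is zero. Thus $\F_\infty(B)$ is a homotopy vertex algebra. Its component of type $(\gamma,e)$ is spanned by the monomials of content $\gamma$ and order $e$.

We say that a letter $a$ \emph{dominates} a type $(\gamma,e)$ when
\[q(\gamma)-e\leqslant w(a)\qquad\text{and}\qquad N(\gamma,b)\leqslant N(a,b)\quad\text{for all }b\in B\ .\]

\begin{lemma}\label{lem:free}\leavevmode
\begin{enumerate}
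\item The homotopy vertex algebra $\F_\infty(B)$ is local.
\item Let $\varphi\colon B\to V$ be a degree-preserving map to a homotopy vertex algebra. Suppose that the monomials in $\varphi(a_1),\dots,\varphi(a_n)$ of order greater than $q(\{a_1,\dots,a_n\})$ vanish. Then $\varphi$ extends uniquely to a map $\F_\infty(B)\to V$ commuting with $\partial$ and with the $\ell_m$, $m\geqslant2$.
\item Let $\delta\colon B\to\F_\infty(B)$ be a map of degree $1$ such that each letter $a$ dominates the types occurring in $\delta a$. Then $\delta$ extends uniquely to a $\kk[\partial]$-linear derivation of the $\ell_m$, $m\geqslant2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:quad}, one can assign the number $q(\gamma)-e+q(\gamma')-e'+N(\gamma,\gamma')$ to a pair of elements of types $(\gamma,e)$ and $(\gamma',e')$.

(2) Let $V_{\gamma,e}\subset V$ be the span of the values of the monomials of content $\gamma$ and order $e$. The external direct sum of these spaces is a bounded graded module with homogeneous operations $\ell_m$. By construction, $\F_\infty(B)$ maps to it, and we compose with the sum map to $V$.

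(3) Apply (2) to the map $a\mapsto a+\eta\,\delta a$ with values in $\F_\infty(B)\otimes\kk[\eta]/(\eta^2)$, where $\eta$ has degree $-1$. To check the hypothesis, take a monomial of content $\{a\}+\gamma'$ and of order $e'>q(\{a\}+\gamma')$. Replace $a$ by a component of $\delta a$ of type $(\gamma,e)$. The result has type $(\gamma+\gamma',e+e')$, and
\[e+e'>e+w(a)+N(a,\gamma')+q(\gamma')\geqslant q(\gamma)+N(\gamma,\gamma')+q(\gamma')=q(\gamma+\gamma')\ .\]
So it vanishes.
\end{proof}

We now make $d_0$ explicit. For $a=(a_1,\dots,a_n)\in B^n$, consider the part of $\F_\infty$ which is multilinear in $n$ distinct copies of these letters. As for any free algebra, $\F_\infty(B)$ is obtained from these complexes by taking their sum and the coinvariants for the symmetric groups.

A \emph{tree} on $[n]$ is a set $T$ of subsets $S\subset[n]$ with $2\leqslant|S|\leqslant n-1$, any two of which are nested or disjoint. Its \emph{vertices} are the elements of $T$ and the root $[n]$. The \emph{children} of a vertex $S$ are the maximal ones among the vertices and singletons strictly contained in $S$. Let $I_S$ be the set of the maxima of these children, and let $q_S=q(\{a_i\}_{i\in S})$.

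We base the operation at the vertex $S$ at $\max S$. By \eqref{eq:T}, the multilinear part for $n\geqslant2$ is $\kk[\partial]\otimes K(a)$, with $K(a)=\bigoplus_TK_T(a)$. Here $K_T(a)\subset\bigotimes_S\cO_{I_S}$ is spanned by the tensors $\bigotimes_Sf_S$ of homogeneous functions such that
\begin{equation}\label{eq:bound}
\sum_{S'\subset S}\deg f_{S'}+|S|-1\leqslant q_S\qquad\text{for every vertex }S\ .
\end{equation}
By \eqref{eq:comp}, the differential $d_0$ preserves $K(a)$. It adds one vertex in all possible ways, expands the function at the vertex which is split, and discards the terms violating \eqref{eq:bound}. Its signs are those of the exterior algebra on the vertices.

The \emph{defect} of $T$ is $n-2-|T|$. It vanishes exactly for binary trees, and $d_0$ lowers it by $1$. We write $K(a)_e$ for the summand of order $e$.

\subsection{The Cousin complex of the moduli space}
Let $\Mb=\Mb_{0,n+1}$ be the moduli space of stable rational curves with marked points $0,1,\dots,n$. It is smooth and projective of dimension $n-2$. Let $L_i$ be the cotangent line bundle at the $i$-th point, with divisor class $\psi_i$.

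\begin{theorem}[Pandharipande \cite{Pan97}]\label{thm:pan}
For $w_0,\dots,w_n\geqslant0$ and $r>0$, one has
\[H^r\big(\Mb_{0,n+1},L_0^{w_0}\otimes\dots\otimes L_n^{w_n}\big)=0\ .\]
\end{theorem}

\begin{theorem}\label{thm:cousin}
Let $n\geqslant2$, let $a\in B^n$, and let $e\leqslant q_{[n]}$. Set $w_0=q_{[n]}-e$ and $w_i=w(a_i)$. The homology of $K(a)_e$ in defect $r$ is dual to $H^r\big(\Mb_{0,n+1},L_0^{w_0}\otimes\dots\otimes L_n^{w_n}\big)$.
\end{theorem}

\begin{proof}
For $n=2$, both sides are one-dimensional and sit in degree $r=0$. Let $n\geqslant3$ and set $d=e-n+1$.

\medskip
\noindent\emph{Divisor classes.}
We use the following standard description of $\Mb$ \cite{Kap93, DP95}. Place the point $0$ at infinity. The open stratum is then the complement of the hyperplanes $z_i=z_j$ in $\mathbb{P}(\kk^n/\kk)$. The space $\Mb$ is obtained by blowing up the subspaces on which the $z_i$, $i\in S$, coincide, in increasing order of dimension. The bundle $L_0$ is the pullback of $\cO(1)$. The boundary is a simple normal crossing divisor with components $D_S$, for $2\leqslant|S|\leqslant n-1$. A set of components has a non-empty intersection exactly when it is a tree. The class $\psi_i$ is the sum of the components separating $i$ from two other fixed marked points. Together with the blow-up formula for the canonical class, this gives
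\begin{equation}\label{eq:pic}
\psi_0=\sum_{S\ni i,j}D_S\ ,\qquad\psi_0+\psi_i=\sum_{S\ni i}D_S\ ,\qquad K_{\Mb}=-(n-1)\psi_0+\sum_S(|S|-2)D_S\ ,
\end{equation}
for any $i\neq j$ in $[n]$.

Set $m_S=q_S-|S|+2$ and consider the line bundle
\[\cN=L_0^d\Big(-\sum_Sm_SD_S\Big)\ .\]
The first two relations in \eqref{eq:pic} give $\sum_Sq_SD_S=q_{[n]}\psi_0+\sum_{i=1}^nw_i\psi_i$. With the third one, we obtain
\begin{equation}\label{eq:N}
\cN\cong\omega_{\Mb}\otimes L_0^{-w_0}\otimes\dots\otimes L_n^{-w_n}\ .
\end{equation}

\medskip
\noindent\emph{The Cousin complex.}
Let $\cC$ be the tensor product of $\cN$ with all the two-term complexes $\cO(*D_S)\to\cO(*D_S)/\cO$. The $D_S$ are locally coordinate hyperplanes, so $\cC$ is a resolution of $\cN$. Its term of degree $j$ is the sum, over the trees with $|T|=j$, of the sheaves
\[\cC_T=\cN\otimes\bigotimes_{S\in T}\cO(*D_S)/\cO\otimes\bigotimes_{S\notin T}\cO(*D_S)\ .\]
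The sheaf $\cC_T$ is a direct image from the complement of the divisors $D_S$ with $S\notin T$, and the inclusion of this complement is an affine morphism. On it, $\cC_T$ is a union of coherent sheaves on the infinitesimal neighbourhoods of the stratum $\mathcal{M}_T$ indexed by $T$. This stratum is a product of open moduli spaces, so it is affine. Hence $\cC_T$ has no higher cohomology, and $\Gamma(\cC)$ computes $H^\bullet(\Mb,\cN)$.

\medskip
\noindent\emph{Comparison with trees.}
We compute $\Gamma(\cC_T)$ in the usual chart along $\mathcal{M}_T$. For each vertex $S$, take a configuration $y^S$ of the children of $S$ in the affine line. Normalise it so that the child containing $\max S$ is at $0$ and one other fixed child is at $1$. For each $S\in T$, take a parameter $t_S$. Set
\[z_i-z_n=\sum_{S\ni i}\Big(\prod_{S'\in T,\ S'\supset S}t_{S'}\Big)\,y^S_i\ ,\]
where $S$ runs over the vertices and $y_i^S$ is the position of the child of $S$ containing $i$. These coordinates identify the formal neighbourhood of $\mathcal{M}_T$ with $\mathcal{M}_T\times\operatorname{Spf}\kk[[t_S]]_{S\in T}$, and $t_S$ is an equation of $D_S$. The normalisation at the root trivialises $L_0$. Therefore
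\[\Gamma(\cC_T)=\bigoplus_{(k_S)\,:\ k_S<m_S}\cO(\mathcal{M}_T)\prod_{S\in T}t_S^{k_S}\ .\]

Take homogeneous functions $f_S\in\cO_{I_S}$ whose degrees add up to $d$. Since $I_S\subset[n]$, their product is an element of degree $d$ of $\cO_{[n]}$, that is a section of $\cC_\varnothing$. In the chart it equals
\[\prod_Sf_S(y^S)\ \prod_{S\in T}t_S^{k_S}\ ,\qquad k_S=\sum_{S'\subset S}\deg f_{S'}\ ,\]
because the maximum of a child is placed at $0$ in all the configurations inside that child. The condition $k_S<m_S$ is precisely \eqref{eq:bound}. So we get an isomorphism $K_T(a)_e\cong\Gamma(\cC_T)$, which sends $\bigotimes f_S$ to the image of $\prod f_S$ under the quotient map $\cC_\varnothing\to\cC_T$.

The differential of $\cC$ is the sum of the quotient maps $\cC_T\to\cC_{T\cup\{S\}}$, with the signs of the exterior algebra. Such a map expands the same function $\prod f_{S'}$ in the chart of $T\cup\{S\}$. This expands the factor at the vertex which is split, leaves the other factors unchanged, and discards the terms violating \eqref{eq:bound}. Hence $K(a)_e\cong\Gamma(\cC)$ as complexes.

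The homology in defect $r$ is thus $H^{n-2-r}(\Mb,\cN)$. We conclude by \eqref{eq:N} and Serre duality.
\end{proof}

Let $J\subset\F_\infty(B)$ be the ideal generated by the values of the $\ell_m$, for $m\geqslant3$, and by the values of the Jacobiator $\sum_{|S|=2}\ell_2\circ_S\ell_2$. We set $\F(B)=\F_\infty(B)/J$.

\begin{corollary}\label{cor:koszul}
The quotient $\F(B)$ is a $\partial$-free dg vertex algebra with zero differential, and the projection $\F_\infty(B)\to\F(B)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
The ideal $J$ is the sum of the part of positive defect and of the image under $d_0$ of the part of defect $1$. So $\F(B)$ is the homology in defect $0$. The homology in positive defect vanishes by Theorems \ref{thm:pan} and~\ref{thm:cousin}, since coinvariants of finite groups are exact. Finally, $\F(B)$ is a direct summand of a sum of modules of the form $\kk[\partial]\otimes H_0(K(a))$ and $\kk[\partial]$, so it is $\partial$-free.
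\end{proof}

\begin{remark}
When $N=0$, the algebra $\F(B)$ is the free vertex algebra with non-negative weights on generators of weights $w(a)$. Theorem~\ref{thm:cousin} and Lee's formula for Euler characteristics \cite{Lee97} give its size. The dimension, modulo $\partial$, of its multilinear part in generators of weights $w_1,\dots,w_n$ and in weight $w_0$ is the coefficient of $t_0^{w_0}\cdots t_n^{w_n}$ in
\[\Big(1+\sum_{i=0}^n\frac{t_i}{1-t_i}\Big)^{n-2}\ \prod_{i=0}^n\frac1{1-t_i}\ .\]
The constant term is $1$, in agreement with the fact that the weight zero part of such a vertex algebra is a commutative algebra.
\end{remark}

\section{Rectification}\label{sec:three}

We now resolve any local algebra by a bounded free one and pass to the strict quotient. This determines the homotopy theory of dg vertex algebras. Two examples then show what happens without locality.

\subsection{Resolutions of local algebras}

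\begin{proposition}\label{prop:res}
For every local homotopy vertex algebra $V$, there are quasi-isomorphisms
\[V\lqi P\qi Q\ ,\]
where $P$ is local and $Q$ is a $\partial$-free dg vertex algebra. Every morphism from $P$ to a dg vertex algebra factors through $Q$.

The same holds among weighted algebras and among algebras with non-negative weights. Except for the $\partial$-freeness of $Q$, all three versions also hold among algebras with vacuum.
\end{proposition}

\begin{proof}
We construct a bounded alphabet $B=B_0\sqcup B_1\sqcup\cdots$, a map $\varphi\colon B\to V$, and elements $\delta a\in\F_\infty(B_{<r})$ for $a\in B_r$. We say that the letters of $B_r$ have \emph{stage} $r$. We require that
\begin{enumerate}
\item[(i)] $N(a,b)\geqslant N_V(\varphi a,\varphi b)$;
\item[(ii)] $a$ dominates the types occurring in $\delta a$;
\item[(iii)] $(d_0+\delta)(\delta a)=0$ and $\varphi(\delta a)=d\varphi(a)$.
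\end{enumerate}
By (i), (ii) and Lemma~\ref{lem:free}, the maps $\varphi$ and $\delta$ extend to $\F_\infty(B_{\leqslant r})$. The operator $d_0+\delta$ satisfies \eqref{eq:linf} in arities $n\geqslant2$, so its square is a derivation. This square vanishes on the letters by (iii). Hence $P_r=(\F_\infty(B_{\leqslant r}),d_0+\delta)$ is a homotopy vertex algebra. The map $\varphi\colon P_r\to V$ commutes with the differentials on the letters, and so everywhere by \eqref{eq:linf}.

Let $B_0$ have one letter $a$ for each cocycle $v$ of $V$, with $\varphi a=v$ and $\delta a=0$. Let $B_{r+1}$ have one letter $a$ for each pair $(z,v)$ formed by a cocycle $z\in P_r$ and an element $v\in V$ with $dv=\varphi z$; set $\varphi a=v$ and $\delta a=z$. Condition (iii) holds. Choose $w(a)\geqslant q(\gamma)-e$ for the finitely many types $(\gamma,e)$ occurring in $\delta a$. By induction on the sum of the stages of $a$ and $b$, define
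\[N(a,b)=\max\big\{N_V(\varphi a,\varphi b),\ N(\gamma,b),\ N(a,\gamma')\big\}\ ,\]
where $\gamma$ and $\gamma'$ run over the contents occurring in $\delta a$ and $\delta b$ respectively. This function is symmetric, and it gives (i) and (ii).

Let $P$ be the union of the $P_r$. It is local by Lemma~\ref{lem:free}, since locality does not involve the differential. The map $\varphi\colon P\to V$ is surjective on cohomology by the choice of $B_0$. It is injective on cohomology by the choice of the other $B_r$.

The ideal $J$ is generated by all the values of certain multilinear operations, so it is stable under the derivation $\delta$. Hence $Q=P/J=(\F(B),\delta)$ is a dg vertex algebra, and it has the required factorisation property. Define inductively a height $h\colon B\to\NN$, extended additively to contents, such that $h(a)>h(\gamma)$ for all the contents $\gamma$ occurring in $\delta a$. Then $d_0$ preserves the height and $\delta$ lowers it. The filtrations of $P$ and $Q$ by the height are exhaustive and bounded below. The associated graded map is $(\F_\infty(B),d_0)\to\F(B)$, which is a quasi-isomorphism by Corollary~\ref{cor:koszul}. So $P\to Q$ is a quasi-isomorphism.

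\medskip
If $V$ is weighted, we use only the cocycles and pairs which are homogeneous for the weight. The letters inherit this weight, and the type $(\gamma,e)$ receives the weight $\sum_{a\in\gamma}\wt a-e$.

If the weights of $V$ are non-negative, we use only letters of non-negative weight, and we take $w=\wt$ and $N=0$ instead. The weight of the type $(\gamma,e)$ is then $q(\gamma)-e\geqslant0$. So (ii) holds. Condition (i) is no longer needed, since the hypothesis of Lemma~\ref{lem:free}~(2) says that monomials of negative weight vanish in $V$.

If $V$ has a vacuum, we replace $\F_\infty(B)$ and $\F(B)$ by $\kk\vac\oplus\F_\infty(B)$ and $\kk\vac\oplus\F(B)$, using Lemma~\ref{lem:vacuum}. We give $\vac$ the type $(\varnothing,0)$, and we set $\varphi\vac=\vac$ and $\delta\vac=0$. These modules are still bounded and their operations are still homogeneous. So the estimates in Lemma~\ref{lem:free} and the above argument apply unchanged.
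\end{proof}

\subsection{The homotopy theory of dg vertex algebras}
We use the following form of Cisinski's approximation theorem \cite[Theorem~7.6.15]{Cis19}. Let $i\colon\mathsf{C}\to\mathsf{D}$ be a functor between categories of fibrant objects in the sense of Brown \cite{Bro73}. Suppose that it preserves the terminal object, the fibrations and the pullbacks along fibrations, and that it preserves and reflects weak equivalences. Suppose also that, for every morphism $V\to iW$, there are weak equivalences $P\to V$ and $P\to iQ$ and a morphism $Q\to W$ such that the two composites $P\to iW$ agree. Then $i$ induces an equivalence between the $\infty$-categorical localisations at the weak equivalences.

\begin{theorem}\label{thm:main}
The inclusion induces an equivalence of $\infty$-categories
\[\{\text{dg vertex algebras}\}\big[\mathsf{qi}^{-1}\big]\ \simeq\ \{\text{local homotopy vertex algebras}\}\big[\mathsf{qi}^{-1}\big]\ .\]
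The same holds for weighted algebras and for algebras with non-negative weights, and in each case with or without vacuum. In particular, every homotopy vertex algebra with weights bounded below is quasi-isomorphic to a weighted dg vertex algebra.
\end{theorem}

\begin{proof}
Take the quasi-isomorphisms as weak equivalences and the surjections as fibrations. By Proposition~\ref{prop:local}, both categories are stable under finite limits of underlying modules, and they contain the path objects $V\to V\otimes\Omega_1\to V\times V$. So they are categories of fibrant objects, and the inclusion satisfies the first hypotheses of the approximation theorem. Proposition~\ref{prop:res} gives the last one. The final assertion follows from Propositions \ref{prop:local}~(2) and~\ref{prop:res}.
\end{proof}

\begin{theorem}\label{thm:formal}
Let $V$ and $W$ be weighted dg vertex algebras with weights bounded below. The following assertions are equivalent.
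\begin{enumerate}
\item There is a zig-zag of weighted $\infty$-quasi-isomorphisms of homotopy vertex algebras between $V$ and $W$.
\item There are quasi-isomorphisms $V\lqi Q\qi W$ of weighted dg vertex algebras.
\end{enumerate}
If the weights of $V$ and $W$ are non-negative, those of $Q$ can be taken non-negative.
\end{theorem}

\begin{proof}
Only $(1)\Rightarrow(2)$ needs a proof. Lemma~\ref{lem:lift} gives a $\partial$-free resolution $V'\qi V$ with the same lower bound on the weights. Theorem~\ref{thm:zigzag} gives a weighted $\infty$-quasi-isomorphism $V'\sq W$. Proposition~\ref{prop:roof} turns it into quasi-isomorphisms $V'\lqi Z\qi W$, with $Z=V'\oplus W\oplus W[-1]$. The weights of $Z$ are bounded below, so $Z$ is local. Let $Z\lqi P\qi Q$ be given by Proposition~\ref{prop:res}. The quasi-isomorphisms $P\to V$ and $P\to W$ factor through $Q$, and the resulting maps are again quasi-isomorphisms.
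\end{proof}

\subsection{Two counterexamples}
Fix any unbounded sequence $(r_n)_{n\geqslant2}$ of positive integers, and set
\[\Delta_n=\prod_{1\leqslant i<j\leqslant n}(z_i-z_j)^{2r_n}\ ,\qquad e_n=\deg\Delta_n+n-1=(r_nn+1)(n-1)\ .\]
In this subsection, the degrees of the generators of an algebra $V$ are given in $V[1]$.

\begin{lemma}\label{lem:theta}\leavevmode
\begin{enumerate}
\item Let $x$ have even degree and weight $0$, and let $u_n$ have weight $-e_n$. There is a symmetric weighted operation $\theta_n\in\rP_n(\kk[\partial]x;\kk[\partial]u_n)$ with $\theta_n(x^{\otimes n}\otimes\Delta_n)=u_n$.
\item Let $x$ be an element of a dg vertex algebra with $x_{(m)}x=0$ for $m\geqslant2r_n$. Let $i\neq j$ be in $[n]$. Any composite $\mu\circ_{\{i,j\}}\ell_2$ vanishes when its arguments $i$ and $j$ are equal to $x$ and its function is $\Delta_ng$, with $g$ regular along $z_i=z_j$.
\end{enumerate}
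\end{lemma}

\begin{proof}
(1) Choose a linear form $\chi$ on $\cO_{[n]}$ with $\chi(\Delta_n)=1$ which vanishes in the degrees other than $\deg\Delta_n$. By Lemma~\ref{lem:exact}, the formula $x^{\otimes n}\otimes f\mapsto\chi(f)u_n$ defines an operation based at $n$. By \eqref{eq:base}, its value on $x^{\otimes n}\otimes\Delta_n$ is $u_n$ for every base point. Since $\Delta_n$ is symmetric, its average over $\Sy_n$ has the same value.

(2) The expansion of $\Delta_ng$ in \eqref{eq:comp} contains only powers $(z_i-z_j)^m$ with $m\geqslant2r_n$.
\end{proof}

\begin{theorem}\label{thm:counterA}
Let $V$ be the $\partial$-free module with zero differential generated by $x$ in degree $0$ and by $u_n$ in degree $1$, for $n\geqslant3$. Let $\ell_2=0$ and, for $n\geqslant3$, let $\ell_n$ be $\theta_n$ extended by zero. Then $V$ is a weighted homotopy vertex algebra, and no zig-zag of $\infty$-quasi-isomorphisms, weighted or not, relates it to a dg vertex algebra.
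\end{theorem}

\begin{proof}
Every composite of two operations vanishes, so \eqref{eq:linf} holds. Suppose that $V$ is related to a dg vertex algebra $W$. By Propositions \ref{prop:local}~(1) and~\ref{prop:res}, we may assume that $W$ is $\partial$-free. Theorem~\ref{thm:zigzag} then gives an $\infty$-quasi-isomorphism $g\colon W\sq V$. Choose a cocycle $\tilde x\in W$ with $g_1\tilde x=x$, and choose $n\geqslant3$ such that $\tilde x_{(m)}\tilde x=0$ for $m\geqslant2r_n$.

Evaluate \eqref{eq:mor} on $\tilde x^{\otimes n}\otimes\Delta_n$. The left-hand side vanishes by Lemma~\ref{lem:theta}~(2). On the right-hand side, only $\ell_n$ takes values in $\kk[\partial]u_n$. So the component in this summand is $\theta_n(x^{\otimes n}\otimes\Delta_n)=u_n$, a contradiction.
\end{proof}

A dg vertex algebra is \emph{formal} when a zig-zag of quasi-isomorphisms of dg vertex algebras relates it to its cohomology.

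\begin{theorem}\label{thm:counterB}
There is a dg vertex algebra $Q$ which admits an $\infty$-quasi-isomorphism to its cohomology and which is not formal.
\end{theorem}

\begin{proof}
\emph{The example.} Let $H$ be the $\partial$-free module with zero differential generated by $x$, $\xi$, $u_n$ and $y_n$, for $n\geqslant2$. Their degrees are $4$, $1$, $4n$ and $4n+2$, and their weights are $0$, $0$, $-e_n$ and $0$. Define $\ell_2$, based at $2$, by
\[\ell_2\big(\xi\otimes u_n\otimes(z_1-z_2)^m\big)=\delta_{m,-e_n-1}\,y_n\ .\]
Extend it by symmetry, and by zero on the other pairs of generators. This makes $H$ a weighted dg vertex algebra.

Let $V$ be the same module with the same $\ell_2$, and with the further operations $\ell_{n+1}=\ell_2\circ(\id,\theta_n)$, for $n\geqslant2$. They are defined on one argument in $\kk[\partial]\xi$ and $n$ arguments in $\kk[\partial]x$, and they are extended by symmetry and by zero. All the operations take their values in the span of the $\partial^ry_n$, on which they vanish. So $V$ is a homotopy vertex algebra, and $(\id,\theta_2,\theta_3,\dots)$ is an $\infty$-quasi-isomorphism $V\sq H$. Moreover, $V$ is local by Proposition~\ref{prop:local}~(2).

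Let $V\lqi P\qi Q$ be given by Proposition~\ref{prop:res}. The cohomology of $Q$ is the vertex algebra $H$, and Theorem~\ref{thm:zigzag} gives an $\infty$-quasi-isomorphism $Q\sq H$.

\medskip
\noindent\emph{A consequence of formality.}
Suppose that $Q$ is formal. Then $H$ and $V$ are related by quasi-isomorphisms of local algebras. We can replace each $X\qi Y\lqi X'$ by the projections from the local algebra $X\times_Y(Y\otimes\Omega_1)\times_YX'$. So there are quasi-isomorphisms $p\colon Z\to H$ and $p'\colon Z\to V$ with $Z$ local. The map $p$ is surjective, because $H$ has zero differential.

Choose a cocycle $\tilde x\in Z$ above $x$. Let $B=\{x\}$, with $w(x)=0$ and $N(x,x)=N_Z(\tilde x,\tilde x)$, and fix $n\geqslant2$ with $2r_n\geqslant N(x,x)$. Lemma~\ref{lem:free} gives a morphism $\varphi\colon\F_\infty(B)\to Z$ with $\varphi x=\tilde x$. Corollary~\ref{cor:koszul} and Lemma~\ref{lem:lift} give a section $\tau\colon\F(B)\sq\F_\infty(B)$ of the projection which is homogeneous for the types. Since $e_n>N(x,x)\,n(n-1)/2$, we have
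\[\tau_n(x^{\otimes n}\otimes\Delta_n)=0\ .\]

Let $A=\F(B)\times\kk[\partial]\xi$, where the second factor has zero operations. Consider the morphism $A\to H$ which fixes $x$ and $\xi$ and kills the contents with at least two letters. Its restriction to $\F(B)$ is $p\varphi\tau$, because the operations of $H$ vanish on $\kk[\partial]x$. By Lemma~\ref{lem:lift}~(2), it lifts to an $\infty$-morphism $A\sq Z$ extending $\varphi\tau$. Composing with $p'$, we obtain $g\colon A\sq V$ with
\[g_n(x^{\otimes n}\otimes\Delta_n)=0\ .\]
The maps $p$ and $p'$ induce an automorphism of the module $H$, which has rank at most one in each degree. So $g_1x=cx$ and $g_1\xi=c'\xi$, with $c,c'\in\kk^\times$.

\medskip
\noindent\emph{The contradiction.}
Place $\xi$ at a point $z_0$, and evaluate Equation~\eqref{eq:mor} for $g$, based at $n$, on
\[\xi\otimes x^{\otimes n}\otimes(z_0-z_n)^{-e_n-1}\Delta_n\ .\]
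The left-hand side vanishes by Lemma~\ref{lem:theta}~(2) and because $A$ is a product.

On the right-hand side, a block containing $\xi$ and $j\geqslant1$ copies of $x$ gives an element of degree $4j+1$, hence zero. A block formed by $j\geqslant2$ copies of $x$ gives an element of $\kk[\partial]u_j$. In view of the operations of $V$, only two partitions remain. The partition $\{\{0\},[n]\}$ contributes
\[\ell_2\big(c'\xi\otimes g_n(x^{\otimes n}\otimes\Delta_n)\otimes(z_0-z_n)^{-e_n-1}\big)=0\ .\]
The partition into singletons contributes
\[c'c^n\,\ell_2\big(\xi\otimes\theta_n(x^{\otimes n}\otimes\Delta_n)\otimes(z_0-z_n)^{-e_n-1}\big)=c'c^n\,y_n\neq0\ .\]
This contradiction shows that $Q$ is not formal.
\end{proof}

\begin{remark}
Theorem~\ref{thm:counterB} shows that the intermediate algebra of Theorem~\ref{thm:zigzag} cannot always be chosen strict, or even local, when both ends are strict. For algebras over a Koszul operad, such a choice is always possible \cite[Theorem~11.4.9]{LV12}.
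\end{remark}

\end{document}
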